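\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo*}{Theorem}
\newtheorem{prop*}[theo*]{Proposition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\rP}{{\rm P}}
\newcommand{\rE}{{\rm E}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title[A short proof of the bottleneck at the MRCA time]
{A short proof of the bottleneck at the MRCA time for stationary
branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
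For a stationary continuous-state branching process, Chen and Delmas found
the joint law of the time to the most recent common ancestor (MRCA), the
population size just before the MRCA, and the sizes of the oldest clan and
of the rest of the current population. They deduced from it a bottleneck
effect. We give a simpler proof of these results under the same hypotheses,
by sorting the clans according to whether or not they are still alive. The
time to the MRCA depends only on the first group, and the population just
before the MRCA consists only of the second, which is independent of the
first. The bottleneck follows with no computation, and the joint law is a
product of four elementary factors. We also show that the bottleneck changes
the law of the population size by at most $1/\e$ in total variation.
\end{abstract}

\maketitle

\section{Introduction}

For populations of constant size, the standard description of the genealogy
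is the coalescent of Kingman \cite{k} (1982). For populations of random size
one may use the continuous-state branching processes (CB) of Ji\v{r}ina
\cite{j} (1958). A sub-critical CB dies out, but it may reach an equilibrium
if one adds immigration, see Kawazu and Watanabe \cite{kw} (1971) and Pinsky
\cite{p} (1972). One particular immigration arises from conditioning the CB
to survive forever, see Roelly-Coppoletta and Rouault \cite{rr} (1989) and
Lambert \cite{l07} (2007). Coalescence times for branching processes were
studied by Lambert \cite{l03} (2003), and the evolution of the time to the
most recent common ancestor (TMRCA) by Evans and Ralph \cite{er} (2010).

Chen and Delmas \cite{cd} (2012) took the conditioned CB at equilibrium,
$Z=(Z_t,t\in\R)$, as a population model. It is a sum of independent clans,
founded at Poissonian times by an immortal individual. Let $A$ be the age of
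the oldest clan alive at time $0$, which is the TMRCA. Let $Z^O$ be the
current size of this clan, $Z^I=Z_0-Z^O$ the size of the rest of the
population, and $Z^A$ the size of the population just before time $-A$.
Denote by $\psi$ the sub-critical branching mechanism, by $\pi$ its L\'evy
measure, and put $\phi=\psi'-\psi'(0)$ (this is $\tilde\psi'$ in \cite{cd}).
As in \cite{cd}, we assume throughout:
\begin{equation}
\label{eq:A1}\tag{A1}
\int_1^\infty\frac{dv}{\psi(v)}<\infty,
\end{equation}
\begin{equation}
\label{eq:A2}\tag{A2}
\int_1^\infty \ell\log(\ell)\,\pi(d\ell)<\infty .
\end{equation}
The functions $u$ and $c$ below give the Laplace transform and the
extinction probability of the CB, see Section \ref{sec:CB}. The main theorem
of Chen and Delmas \cite[Theorem 4.1 and Corollary 4.3]{cd} is proved here
as Theorem \ref{theo:main}.

\begin{theo*}[Chen and Delmas]
The variables $Z^A$, $Z^I$ and $Z^O$ are independent given $A$, and for
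$\lambda,\gamma,\eta\geq0$ and $t>0$:
\begin{multline}
\label{eq:main}
\E\left[\e^{-\lambda Z^A-\gamma Z^I-\eta Z^O};A\in dt\right]
=dt\,\big(\phi(c(t))-\phi(u(\eta,t))\big)\\
\times\exp\left(-\int_0^t\phi(u(\gamma,s))\,ds
-\int_0^\infty\phi(u(\lambda+c(t),s))\,ds\right).
\end{multline}
\end{theo*}

Their bottleneck effect \cite[Proposition 4.5]{cd} is our Proposition
\ref{prop:bottleneck}.

\begin{prop*}[Chen and Delmas]
The law of $Z^A$ given $A$, and hence the law of $Z^A$, is stochastically
dominated by the law of $Z_0$.
\end{prop*}

In \cite{cd}, formula \eqref{eq:main} is obtained by summing over all
candidates for the oldest clan, applying the Palm formula to the whole
configuration, and excluding older survivors by a penalization which is sent
to infinity. The independence is read from the formula. The law of $Z^A$
given $A$ is then recognized as an exponential tilt of the law of $Z_0$, and
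a change of sign argument gives the stochastic order. Bi \cite{b} (2013)
treats a general immigration by the same method. Bi and Delmas \cite{bd14}
(2014) treat quadratic CB with non-neutral mutations. They obtain the order
by a coupling, but only after computing the Laplace transform of $Z^A$, and
they need a monotone coupling of CB with different parameters.

Our proof starts from a different cut of the population. Call a clan born
before time $0$ \emph{surviving} if it is alive at time $0$, and
\emph{doomed} otherwise. Let $D_r$ be the total mass of the doomed clans at
time $r<0$. Then, see Lemma \ref{lem:split}:
\[
D\text{ is independent of }(A,Z^I,Z^O),\qquad
Z^A=D_{-A},\qquad D\leq Z.
\]
The point is that the cut does not depend on $A$, so that the random time
$-A$ may be treated as a fixed time for $D$. Since $Z$ is stationary, the
three facts above already prove the bottleneck. They also divide
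\eqref{eq:main} into two separate questions, namely the law of the first
point of an ordinary Poisson process, and the law of $D$ at a fixed time.
The latter takes one use of the exponential formula and of the Markov
property, and this is the computation we share with \cite{cd}. The Palm
formula, the penalization and the change of sign argument all disappear, as
do the estimates from \cite{l03} which are used in \cite{cd} to show that
$A$ is finite. We rely only on textbook properties of CB and of Poisson
measures, which are stated below.

Separating surviving mass from doomed mass is a classical idea. It underlies
the backbone decompositions of CB, see Duquesne and Winkel \cite{dw} (2007)
and, for a finite horizon, Fekete, Fontbona and Kyprianou \cite{ffk} (2017).
In the quadratic case, Bi and Delmas \cite{bd16} (2014) rebuild the past of
$Z$ by grafting doomed families on the ancestral lines. Reading the TMRCA
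from the Poisson measure of birth times and lifetimes is the approach of
\cite{er}, and the time change $\Lambda$ below is used in
\cite[Section 6]{cd} to count clans. What we add is the use of the identity
$Z^A=D_{-A}$, which we have not seen in the literature. It also yields a
bound, valid for every $\psi$, on the strength of the bottleneck, see
Proposition \ref{prop:mild}.

\begin{prop*}
The total variation distance between the laws of $Z^A$ and $Z_0$ is at most
$1/\e$.
\end{prop*}

Sections \ref{sec:CB} and \ref{sec:SCB} set up the CB and the stationary
model. The theorem and the bottleneck effect are proved in Section
\ref{sec:TMRCA}. Section \ref{sec:more} contains complements which are not
needed for these proofs.

\section{Continuous-state branching processes (CB)}
\label{sec:CB}

The facts in this section can be found in \cite[Chapters 3 and 8]{li}. Let
$\alpha>0$, $\beta\geq0$, and let $\pi$ be a measure on $(0,\infty)$ with
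$\int(\ell\wedge\ell^2)\,\pi(d\ell)<\infty$. For $\lambda\geq 0$, put
\begin{align*}
\psi(\lambda)&=\alpha\lambda+\beta\lambda^2
+\int\big(\e^{-\lambda\ell}-1+\lambda\ell\big)\,\pi(d\ell),\\
\phi(\lambda)&=\psi'(\lambda)-\alpha
=2\beta\lambda+\int\big(1-\e^{-\lambda\ell}\big)\,\ell\,\pi(d\ell).
\end{align*}
By \eqref{eq:A1}, $\psi$ is not linear, so $\phi>0$ on $(0,\infty)$. For
$\lambda,t>0$, define $u(\lambda,t)$ and
$c(t)=\lim_{\lambda\to\infty}u(\lambda,t)$ by
\begin{equation}
\label{eq:uc}
\int_{u(\lambda,t)}^\lambda\frac{dv}{\psi(v)}=t,
\qquad
\int_{c(t)}^\infty\frac{dv}{\psi(v)}=t,
\end{equation}
and put $u(0,t)=0$. The functions $u(\lambda,\cdot)$ and $c$ are decreasing
bijections from $(0,\infty)$ onto $(0,\lambda)$ and $(0,\infty)$
respectively.

Under $\rP_x$, the CB $Y=(Y_t,t\geq0)$ is the non-negative c\`adl\`ag Markov
process started at $x$ such that
\[
\rE_x\big[\e^{-\lambda Y_t}\big]=\e^{-xu(\lambda,t)},
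\qquad
\rP_x(Y_t=0)=\e^{-xc(t)}.
\]
Its canonical measure $\N$ is a $\sigma$-finite measure on c\`adl\`ag paths.
Under $\N$, the process $(Y_t,t>0)$ is Markov with the same transition
kernels, and $\N[1-\e^{-\lambda Y_t}]=u(\lambda,t)$. All paths are extended
by $Y_t=0$ for $t<0$.

\section{The stationary CB}
\label{sec:SCB}

\subsection{Poisson point measures}

We use the following four facts, see \cite[Chapters 3, 5 and 7]{lp}. Let
$\sum_i\delta_{x_i}$ be a Poisson point measure with $\sigma$-finite
intensity $m$.
\begin{itemize}
\item[(P1)] Its restrictions to disjoint sets are independent Poisson point
measures with the restricted intensities. Its image by a measurable map is
Poisson with the image intensity.
\item[(P2)] For measurable $f\geq0$, we have
$-\log\E[\exp(-\sum_if(x_i))]=\int(1-\e^{-f})\,dm$.
\item[(P3)] Suppose $m=n(da)\rho_a(dy)$, with $n$ $\sigma$-finite and $\rho$
a probability kernel. The measure can then be obtained by drawing Poisson
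points $a_i$ with intensity $n$, and giving them independent marks $y_i$
with laws $\rho_{a_i}$.
\item[(P4)] Suppose $m$ is the Lebesgue measure on $(0,\infty)$. The first
point is then exponential with mean $1$, and given that it equals $x$, the
other points are Poisson with unit rate on $(x,\infty)$.
\end{itemize}

\subsection{The clans}

The model of \cite{cd} is defined as follows. Put
\[
\mu=2\beta\,\N+\int\ell\,\pi(d\ell)\,\rP_\ell ,
\]
and let $\sum_{i\in\ci}\delta_{(t_i,Y^i)}$ be a Poisson point measure with
intensity $dt\,\mu(dY)$, $t\in\R$. The path $Y^i$ is a \emph{clan}, born at
time $t_i$. Almost surely, the birth times are distinct and non-zero. The
size of the population at time $t\in\R$ is
\[
Z_t=\sum_{i\in\ci}Y^i_{t-t_i}.
\]
The process $Z$ is stationary, because the intensity is invariant under time
shifts. By the definitions of $\mu$ and $\phi$, we have for $s>0$ and
$\lambda\geq0$:
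\begin{equation}
\label{eq:mu}
\mu\big[1-\e^{-\lambda Y_s}\big]=\phi(u(\lambda,s)),
\qquad
\mu[Y_s>0]=\phi(c(s)),
\end{equation}
the second equality being the monotone limit of the first. The next lemma is
classical, compare \cite{p} and \cite[Theorem 3.20]{li}.

\begin{lem}
\label{lem:Phi}
The function $\Phi(\lambda)=\int_0^\lambda\phi(v)\,dv/\psi(v)$ is an
increasing bijection of $[0,\infty)$, and for $\lambda\geq0$, $t>0$:
\begin{equation}
\label{eq:Phi}
\int_0^\infty\phi(u(\lambda,s))\,ds=\Phi(\lambda),
\qquad
\Lambda(t):=\int_t^\infty\phi(c(s))\,ds=\Phi(c(t)).
\end{equation}
In particular, $\Lambda$ is a decreasing bijection of $(0,\infty)$.
\end{lem}

\begin{proof}
The function $\phi/\psi$ is positive and continuous on $(0,\infty)$. We have
$\psi(v)\geq\alpha v$ and
$\int_0^1(1-\e^{-v\ell})\,dv/v\leq\ell\wedge(1+\log^+\ell)$, so
$\Phi(1)<\infty$ by \eqref{eq:A2}. Since
$\phi/\psi=(\log\psi)'-\alpha/\psi$, we get $\Phi(\infty)=\infty$ from
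\eqref{eq:A1}. For \eqref{eq:Phi}, substitute $v=u(\lambda,s)$ or $v=c(s)$.
In both cases $ds=-dv/\psi(v)$ by \eqref{eq:uc}.
\end{proof}

By (P2), \eqref{eq:mu} and \eqref{eq:Phi}, we have
$\E[\e^{-\lambda Z_0}]=\e^{-\Phi(\lambda)}$. In particular $Z_0$ is a.s.\
finite.

\section{TMRCA and sizes of the population}
\label{sec:TMRCA}

We sort the clans born before time $0$ into surviving and doomed ones:
\[
\cs=\{i\in\ci;\ t_i<0,\ Y^i_{-t_i}>0\},
\qquad
\cd=\{i\in\ci;\ t_i<0,\ Y^i_{-t_i}=0\}.
\]
A surviving clan has an age $a_i=-t_i$ and a current size $y_i=Y^i_{a_i}$.
By (P1) and \eqref{eq:mu}, the pairs $(a_i,y_i)$, $i\in\cs$, form a Poisson
point measure on $(0,\infty)^2$ with intensity
\begin{equation}
\label{eq:surv}
da\,\mu[Y_a\in dy]=\phi(c(a))\,da\;\rho_a(dy),
\qquad\text{where }\rho_a=\mu[Y_a\in\cdot\mid Y_a>0].
\end{equation}
By Lemma \ref{lem:Phi}, the points $\Lambda(a_i)$ therefore form a Poisson
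process with unit rate on $(0,\infty)$. Its first point corresponds to the
unique oldest surviving clan. We can thus define, as in \cite{cd}, the age
$A\in(0,\infty)$ of this clan, its current size $Z^O$, and
\[
Z^I=Z_0-Z^O,
\qquad
Z^A=\sum_{i\in\ci,\ t_i<-A}Y^i_{-A-t_i}.
\]
The triple $(A,Z^I,Z^O)$ is a function of the surviving clans alone. For the
doomed clans, we put
\[
D_r=\sum_{i\in\cd}Y^i_{r-t_i}\leq Z_r,\qquad r<0,
\]
and we denote by $q_t$ the law of $D_{-t}$, for $t>0$.

\begin{lem}
\label{lem:split}
The process $D$ is independent of the surviving clans, and a.s.\
$Z^A=D_{-A}$. Consequently, given the surviving clans, $Z^A$ has law $q_A$.
\end{lem}

\begin{proof}
The surviving and the doomed clans are the restrictions of one Poisson point
measure to two disjoint deterministic sets, so they are independent by (P1).
By definition of $A$, all the clans born before $-A$ are doomed, and the
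clan born at $-A$ is not. Hence $Z^A=D_{-A}$. The last assertion follows by
Fubini's theorem, since $A$ is a function of the surviving clans.
\end{proof}

From now on, $q_t$ is our version of the law of $Z^A$ given $A=t$.

\begin{theo}
\label{theo:main}
The TMRCA $A$ has density $\phi(c(t))\,\e^{-\Phi(c(t))}$ on $(0,\infty)$.
Given $A=t$, the variables $Z^O$, $Z^I$ and $Z^A$ are independent, and for
$\eta,\gamma,\lambda\geq0$:
\begin{align}
\label{eq:ZO}
\E\big[\e^{-\eta Z^O}\mid A=t\big]
&=1-\frac{\phi(u(\eta,t))}{\phi(c(t))},\\
\label{eq:ZI}
\E\big[\e^{-\gamma Z^I}\mid A=t\big]
&=\exp\left(-\int_0^t\phi(u(\gamma,s))\,ds\right),\\
\label{eq:ZA}
\E\big[\e^{-\lambda Z^A}\mid A=t\big]
&=\exp\big(\Phi(c(t))-\Phi(\lambda+c(t))\big).
\end{align}
In particular, \eqref{eq:main} holds.
\end{theo}

\begin{proof}
\emph{The surviving clans.} By (P4), $\Lambda(A)$ is exponential with mean
$1$, which gives the density of $A$. Moreover, given $A=t$, the other ages
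are Poisson with intensity $\phi(c(a))\,da$ on $(0,t)$. By (P3), the sizes
are independent marks of the ages. So, given $A=t$, the mark $Z^O$ has law
$\rho_t$ and is independent of the other pairs $(a_i,y_i)$, which are
Poisson with the intensity \eqref{eq:surv} restricted to $a<t$. Now
\eqref{eq:ZO} is a rewriting of \eqref{eq:mu}, and \eqref{eq:ZI} follows
from (P2) and \eqref{eq:mu}.

\emph{The doomed clans.} By Lemma \ref{lem:split}, given $A=t$, the variable
$Z^A$ is independent of $(Z^O,Z^I)$ and has the law of $D_{-t}$. A clan born
at time $-t-s$ is doomed if $Y_{s+t}=0$, which has probability
$\e^{-c(t)Y_s}$ given $Y_s$. Using (P2), this Markov property, and then
\eqref{eq:mu} and \eqref{eq:Phi}, we get
\begin{align*}
-\log\E\big[\e^{-\lambda D_{-t}}\big]
&=\int_0^\infty\mu\big[1-\e^{-\lambda Y_s};\,Y_{s+t}=0\big]\,ds\\
&=\int_0^\infty\mu\big[\e^{-c(t)Y_s}-\e^{-(\lambda+c(t))Y_s}\big]\,ds
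=\Phi(\lambda+c(t))-\Phi(c(t)).
\end{align*}
This is \eqref{eq:ZA}. The product of the density of $A$ with
\eqref{eq:ZO}, \eqref{eq:ZI} and \eqref{eq:ZA} is the right-hand side of
\eqref{eq:main}, by \eqref{eq:Phi}.
\end{proof}

Since $\E[\e^{-\lambda Z_0}]=\e^{-\Phi(\lambda)}$ and $\Phi'=\phi/\psi$, we
recover at once the remaining formulas of
\cite[Corollaries 4.2 and 4.4]{cd}.

\begin{cor}
For $t>0$ and $\lambda\geq0$, we have $\P(A\leq t)=\E[\e^{-c(t)Z_0}]$ and
\[
\E\big[\e^{-\lambda Z^A}\mid A=t\big]
=\frac{\E[\e^{-(\lambda+c(t))Z_0}]}{\E[\e^{-c(t)Z_0}]},
\qquad
\E[Z^A\mid A=t]=\frac{\phi(c(t))}{\psi(c(t))}.
\]
\end{cor}

The bottleneck effect does not depend on Theorem \ref{theo:main}.

\begin{prop}
\label{prop:bottleneck}
For all $t>0$ and $z\geq0$, we have
$\P(Z^A\leq z\mid A=t)\geq\P(Z_0\leq z)$. Consequently
$\P(Z^A\leq z)\geq\P(Z_0\leq z)$, and a.s.\ $\E[Z^A\mid A]\leq\E[Z_0]$.
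\end{prop}

\begin{proof}
By Lemma \ref{lem:split}, the inequality $D\leq Z$ and stationarity,
\[
\P(Z^A\leq z\mid A=t)=\P(D_{-t}\leq z)\geq\P(Z_{-t}\leq z)=\P(Z_0\leq z).
\]
Integrating in $t$ against the law of $A$ gives the second assertion.
Integrating the tail probabilities in $z$ gives the third.
\end{proof}

\begin{rem}
In \cite{cd}, the sum $Z^A$ is also written as the left limit $Z_{(-A)-}$ of
the c\`adl\`ag process $Z$. The two expressions agree for the following
reason. For $\varepsilon>0$, only finitely many surviving clans are born
before $-\varepsilon$, so $Z-D$, and hence $D$, is c\`adl\`ag on
$(-\infty,0)$. The process $D$ has countably many jumps and is independent
of $A$, which has a density. So $D$ is a.s.\ continuous at $-A$. As $Z=D$ on
$(-\infty,-A)$, we get $Z_{(-A)-}=D_{-A}=Z^A$ a.s.
\end{rem}

\begin{rem}
The proofs of Lemma \ref{lem:split} and Proposition \ref{prop:bottleneck}
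use neither the branching property nor the Markov property. They hold for
any $\sigma$-finite measure $\mu$ on non-negative c\`adl\`ag paths,
conditionally on the existence of an oldest surviving clan. In particular
they cover the models of \cite{b} and \cite{bd14}.
\end{rem}

\section{More on the bottleneck}
\label{sec:more}

\subsection{The bottleneck is always mild}

Lemma \ref{lem:split} also gives a bound in the opposite direction.

\begin{prop}
\label{prop:mild}
Let $B$ be a Borel set and $p=\P(Z_0\in B)$. With $0\log 0=0$, we have
\[
\P(Z^A\in B)\leq p-p\log p\leq p+1/\e.
\]
Hence $\sup_B|\P(Z^A\in B)-\P(Z_0\in B)|\leq1/\e$.
\end{prop}

\begin{proof}
On $\{A<t\}$ we have $D_{-t}=Z_{-t}$. As $D$ and $A$ are independent,
\[
q_t(B)\,\e^{-\Lambda(t)}=\P(D_{-t}\in B,\ A<t)\leq\P(Z_{-t}\in B)=p.
\]
The variable $U=\e^{-\Lambda(A)}$ is uniform on $(0,1)$. Therefore
\[
\P(Z^A\in B)=\E[q_A(B)]\leq\E[1\wedge(p/U)]=p-p\log p,
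\]
and $-p\log p\leq1/\e$ on $[0,1]$. For the last assertion, apply the bound
to $B$ and to its complement.
\end{proof}

\subsection{The quadratic case}

Let $\psi(\lambda)=\beta\lambda^2+2\beta\theta\lambda$ with
$\beta,\theta>0$. Then $\phi(\lambda)=2\beta\lambda$,
$\Phi(\lambda)=2\log(1+\lambda/(2\theta))$ and
$c(t)=2\theta/(\e^{2\beta\theta t}-1)$. With $\kappa=2\theta+c(t)$, we have
$u(\lambda,t)=c(t)\lambda/(\kappa+\lambda)$, and the right-hand sides of
\eqref{eq:ZO}, \eqref{eq:ZI} and \eqref{eq:ZA} become
\[
\frac{\kappa}{\kappa+\eta},\qquad
\Big(\frac{\kappa}{\kappa+\gamma}\Big)^2,\qquad
\Big(\frac{\kappa}{\kappa+\lambda}\Big)^2 .
\]
Given $A=t$, the sizes $Z^A$ and $Z_0=Z^O+Z^I$ are thus independent gamma
variables with shapes $2$ and $3$ and the same rate. This recovers the
values $\E[Z^A\mid A]=\frac23\,\E[Z_0\mid A]$ and
$\P(Z^A<Z_0\mid A)=\frac{11}{16}$ found in \cite{cd}.

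\end{document}
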